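\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{url}

\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\title{A hand-checkable counterexample to Gale's conjecture in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A ball of unit diameter in $\R^3$ can be cut into four parts of diameter $0.88807\ldots$, and D.~Gale (1953) conjectured that no set of unit diameter requires larger parts. V.~Voronov recently refuted this with a $101$-point set for which a computer check gives a ratio above $0.88928$. In this paper, we give a short proof of his theorem that needs no computer. We use a symmetric set of $95$ points whose ratio exceeds $0.8895$. The proof consists of one induction and $44$ values of quadratic forms at integer points.
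\end{abstract}

\section{Introduction}

Borsuk~\cite{borsuk} asked whether $n+1$ parts of smaller diameter always suffice to partition a set of unit diameter in $\R^n$. The answer is positive for $n=3$~\cite{eggleston} and negative for large $n$~\cite{KK}; a negative answer for $n=9$ has been announced in~\cite{OpenAI}. We refer to~\cite{kalai} for a survey.

In dimension three, it remains to find the least number $\beta_{3,4}$ such that every set of unit diameter splits into four parts of diameter at most $\beta_{3,4}$. Tolmachev, Protasov, and Voronov~\cite{TPV} obtained $\beta_{3,4}\leq 0.966$. Gale~\cite{gale} expected the ball to be the worst case, which would mean $\beta_{3,4}=0.88807\ldots$ In October 2026, Voronov~\cite{voronov} proved that $\beta_{3,4}>0.88928$. His set has $101$ points and comes from numerical optimization. To verify it, one computes all $5050$ distances and checks by computer that the graph formed by the $2030$ longest ones is not $4$-colorable. Problem~1 of~\cite{voronov} asks, for each $n\geq3$, for a geometric construction and a proof that does not enumerate colorings.

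The present paper gives such a proof for $n=3$, with fewer points and a slightly better constant. Our set has the symmetry of a triangular prism and is generated by a chain of $17$ points in the plane. An ellipse containing the chain controls almost all of the diameter estimate. In a $4$-coloring, each point of the chain forces the color of the next one, and in this way a point of the equator receives the color of the north pole. By symmetry it also receives the color of the south pole, which is a contradiction.

No result of~\cite{voronov} is used, but the shape of our set is due to that paper. Voronov observed that his best configurations contain three long arcs across the equator and three short arcs at each pole, and we arrived at the chain by studying his coordinates. Forcing the color of a vertex through its colored neighbors is a standard device, familiar from the Moser spindle~\cite{moser}.

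\paragraph{AI disclosure.} This paper was produced by the AI model Claude. No program was run to find or to verify the configuration. Table~\ref{tab:chain} gives exact values, so that each entry can be rechecked separately.

\section{Preliminaries}\label{sec:prelim}

Distances are Euclidean, and $\diam A$ is the supremum of the distances between points of $A$.

\begin{definition}
For $A\subset\R^3$ with $0<\diam A<\infty$, the \emph{diameter ratio} $\beta_4(A)$ is the infimum of $\max_i\diam A_i/\diam A$ over all partitions $A=A_1\sqcup\dots\sqcup A_4$.
\end{definition}

Join two points of a finite set $V$ by an edge if their distance exceeds $t$. A partition into parts of diameter at most $t$ is a proper coloring of this graph. Hence, if the graph is not $4$-colorable, then $\beta_4(V)>t/\diam V$.

The following bound for the sphere is classical and is known to be sharp (see~\cite{kalai}). We include a proof for completeness.

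\begin{claim}\label{cl:sphere}
$\beta_4(S^2)\leq\sigma_3:=\sqrt{(3+\sqrt3)/6}=0.88807\ldots$
\end{claim}

\begin{proof}
The vertices of an inscribed regular tetrahedron determine a tiling of the sphere of radius $1$ by four spherical triangles with sides $\arccos(-1/3)$ and angles $120^\circ$. Such a triangle contains no antipodal points, so a farthest pair $p,q$ of its points lies on its boundary. If $p,q$ lie on one side, then $p\cdot q\geq-1/3$. Otherwise, let $\theta,\varphi$ be their angular distances from the common vertex of their sides. Then
\[
p\cdot q=\cos\theta\cos\varphi-\tfrac12\sin\theta\sin\varphi .
\]
If both cosines are nonnegative, this is at least $-1/2$. If, say, $-1/3\leq\cos\theta<0$, then the Cauchy--Schwarz inequality gives $(p\cdot q)^2\leq\cos^2\theta+\frac14\sin^2\theta\leq\frac13$. In all cases $\|p-q\|^2\leq2+2/\sqrt3=(2\sigma_3)^2$.
\end{proof}

\begin{conjecture}[D.~Gale, 1953~\cite{gale}; the case $n=3$]
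Every bounded set $A\subset\R^3$ of positive diameter satisfies $\beta_4(A)\leq\sigma_3$.
\end{conjecture}

The main theorem of~\cite{voronov} is contained in the case $m=101$ of the following statement.

\begin{theorem}\label{thm:main}
For every $m\geq95$, some $m$-point set $V\subset\R^3$ satisfies
\[
\beta_4(V)>0.8895>0.88928>\beta_4(S^2).
\]
\end{theorem}

\section{Construction}\label{sec:construction}

\subsection{The planar chain}

Put $D=10000$ and $t=8895$, so that $t^2=79\,121\,025$. For points $p=(x,z)$ and $q=(x',z')$ of the plane, let
\[
f(p,q)=(x-x')^2+(z-z')^2,\qquad g(p,q)=x^2+xx'+x'^2+(z-z')^2 .
\]
The \emph{chain} is the sequence of $17$ points
\[
a_0,\ b_0,\ c_0,\ a_1,\ b_1,\ c_1,\ \dots,\ a_4,\ b_4,\ c_4,\ a_5,\ b_5
\]
listed in Table~\ref{tab:chain} (Appendix~\ref{app:coords}). All of them are close to the ellipse $3x^2+4z^2=D^2$. The points $a_k$ move left from its lowest point $a_0=(0,-5000)$ to $a_5=(-1740,-4767)$. The points $b_k$ and $c_k$ start close together in the first quadrant; the $b_k$ descend to $b_5=(5770,0)$, while the $c_k$ ascend. We need the following properties.

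\begin{claim}\label{cl:table}
\leavevmode
\begin{enumerate}
\item[(i)] Every point $(x,z)$ of the chain satisfies $3x^2+4z^2\leq D^2$.
\item[(ii)] We have $f(a_k,b_k)>t^2$ for $0\leq k\leq5$, and $g(b_k,c_k)>t^2$, $g(c_k,a_{k+1})>t^2$ for $0\leq k\leq4$.
\item[(iii)] If $p$ is one of the points $b_k,c_k$, then $f(p,a_5)\leq D^2$.
\item[(iv)] Each $a_k$ has the form $(-r,-w)$ with $0\leq r\leq1740$ and $4767\leq w\leq5000$; moreover, $r\leq1250$ if $k\leq4$. Each $b_k$ and $c_k$ has the form $(x,z)$ with $x\geq3990>z\geq0$; moreover, $x\geq5157$ for the points $b_k$.
\end{enumerate}
\end{claim}

\begin{proof}
Statements (i)--(iii) are read from the last three columns of Table~\ref{tab:chain}, and (iv) from the coordinates.
\end{proof}

\subsection{The set in space}

Let $e$ be the vertical unit vector in $\R^3$, and let $u_1,u_2,u_3$ be horizontal unit vectors at mutual angles $120^\circ$. A point $p=(x,z)$ of the plane has three \emph{copies} $p^{(i)}=xu_i+ze$. Since $u_i\cdot u_j=-1/2$ for $i\neq j$,
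\begin{equation}\label{eq:dist}
\|p^{(i)}-q^{(i)}\|^2=f(p,q),\qquad \|p^{(i)}-q^{(j)}\|^2=g(p,q)\quad(i\neq j).
\end{equation}

Let $V$ consist of the copies of the points of the chain and their mirror images in the horizontal plane $e^\perp$. All copies of $a_0$ coincide with the \emph{south pole} $S=-5000e$, whose mirror image is the \emph{north pole} $N=5000e$. The three copies of $b_5$ are their own mirror images. Each of the other $15$ points of the chain gives six points of $V$. Thus $|V|=2+3+90=95$.

\section{Results}\label{sec:results}

\begin{claim}\label{cl:diam}
$\diam V=D$.
\end{claim}

\begin{proof}
The poles are at distance $D$. Consider any two points of $V$; up to mirror images, they are $p^{(i)}$ and $q^{(j)}$, where $p=(x,z)$ and $q=(x',z')$. If $i\neq j$ or $xx'\geq0$, then their squared distance is at most
\[
x^2+|xx'|+x'^2+(|z|+|z'|)^2\leq\frac{3x^2+4z^2}{2}+\frac{3x'^2+4z'^2}{2}\leq D^2
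\]
by Claim~\ref{cl:table}(i).

Otherwise $i=j$, and we may assume that $q=a_k$ and that $p$ is one of the points $b_l,c_l$. Then $z\geq0>z'$, so the squared distance is at most $f(p,a_k)$. By Claim~\ref{cl:table}(iii), it suffices to show that $f(p,a_k)\leq f(p,a_5)$ for $k\leq4$. Indeed, by Claim~\ref{cl:table}(iv),
\begin{align*}
f(p,a_5)-f(p,a_k)&\geq(x+1740)^2+(z+4767)^2-(x+1250)^2-(z+5000)^2\\
&=980x-466z-810\,611\\
&\geq514\cdot3990-810\,611>0.\qedhere
\end{align*}
\end{proof}

Let $G$ be the graph on $V$ in which $v\sim v'$ means $\|v-v'\|>t$. Denote by $B_i$ the set consisting of $b_0^{(i)},\dots,b_5^{(i)}$ and their mirror images.

\begin{claim}\label{cl:edges}
For $i\neq j$, every point of $B_i$ is adjacent to every point of $B_j$. Moreover, whenever the points are defined,
\[
N\sim a_k^{(i)}\sim b_k^{(i)}\sim c_k^{(j)}\sim a_{k+1}^{(i)}\qquad\text{and}\qquad c_k^{(j)}\sim S .
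\]
\end{claim}

\begin{proof}
We use Claim~\ref{cl:table}(ii), (iv) and~\eqref{eq:dist}. The squared distance between a point of $B_i$ and a point of $B_j$ is at least $3\cdot5157^2=79\,783\,947>t^2$. The heights of $N$ and $a_k^{(i)}$ differ by at least $9767>t$. The next three adjacencies are exactly Claim~\ref{cl:table}(ii). Finally, write $c_k=(x,z)$ and $a_{k+1}=(-r,-w)$. Since $0\leq r\leq x$, $z\geq0$, and $0<w\leq5000$,
\[
\|c_k^{(j)}-S\|^2=x^2+(z+5000)^2\geq x^2-xr+r^2+(z+w)^2=g(c_k,a_{k+1})>t^2.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:color}
The graph $G$ is not $4$-colorable.
\end{claim}

\begin{proof}
Suppose that a proper $4$-coloring exists. No color occurs in two of the sets $B_1,B_2,B_3$, so at least two of these sets are monochromatic. After renumbering, $B_2$ is red and $B_3$ is blue.

The pole $S=a_0^{(2)}=a_0^{(3)}$ has neighbors $b_0^{(2)}\in B_2$ and $b_0^{(3)}\in B_3$, and $N$ is adjacent to their mirror images. Also $N\sim S$. Hence the four colors are red, blue, the color of $N$, and the color of $S$.

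We show by induction on $k$ that $a_k^{(1)}$ has the color of $S$ and $b_k^{(1)}$ has the color of $N$. To start, $a_0^{(1)}=S$. Assume that $a_k^{(1)}$ has the color of $S$.
\begin{enumerate}
\item The point $b_k^{(1)}$ is adjacent to $a_k^{(1)}$ and to all of $B_2$ and $B_3$. So it has the color of $N$. If $k=5$, the induction is complete.
\item The point $c_k^{(2)}$ is adjacent to $b_k^{(1)}$, to $S$, and to the blue point $b_k^{(3)}$. So it is red. In the same way, $c_k^{(3)}$ is blue.
\item The point $a_{k+1}^{(1)}$ is adjacent to $c_k^{(2)}$, $c_k^{(3)}$, and $N$. So it has the color of $S$.
\end{enumerate}

Thus $b_5^{(1)}$ has the color of $N$. Reflection in the horizontal plane is an automorphism of $G$ that preserves each $B_i$, fixes $b_5^{(1)}$, and exchanges the poles. The reflected argument therefore shows that $b_5^{(1)}$ has the color of $S$, a contradiction.
\end{proof}

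\begin{proof}[Proof of Theorem~\ref{thm:main}]
Claims~\ref{cl:diam} and~\ref{cl:color} give $\beta_4(V)>t/D=0.8895$. For $m>95$, add $m-95$ interior points of the segment $NS$. The convex hull, and hence the diameter, stays the same, and the new distance graph contains $G$. The inequality $0.88928>\beta_4(S^2)$ follows from Claim~\ref{cl:sphere}.
\end{proof}

\section{Discussion}

The proof of Claim~\ref{cl:color} works for a chain of any length, but longer chains cannot improve the constant by much. The argument needs the points $S,b_0^{(1)},b_0^{(2)},b_0^{(3)}$ to be pairwise adjacent. Rescale to unit diameter and write $b_0=(x,z)$ with $z\geq0$. The distance from $b_0^{(1)}$ to the mirror image of $b_0^{(2)}$ gives $3x^2+4z^2\leq1$. Hence the two squared edge lengths of this tetrahedron are at most
\[
3x^2\leq1-4z^2\qquad\text{and}\qquad x^2+\Bigl(z+\frac12\Bigr)^2\leq\frac7{12}+z-\frac{z^2}{3}.
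\]
On $[0,1/2]$ the first bound decreases and the second increases, and both equal $96/121$ at $z=5/22$. So the threshold in a construction of this kind is less than $4\sqrt6/11=0.89072\ldots$

\begin{question}
Is there a set $A\subset\R^3$ with $\beta_4(A)>4\sqrt6/11$?
\end{question}

Question~2 of~\cite{voronov} concerns the least size of a counterexample to Gale's conjecture. Theorem~\ref{thm:main} shows that in $\R^3$ it is at most $95$; we do not expect this to be optimal. The same paper reports computer-generated counterexamples in dimensions $4$, $5$, and $6$, which our argument does not cover.

\begin{question}
Can a symmetric chain of forced colors give a counterexample to Gale's conjecture in every dimension $n\geq4$?
\end{question}

\appendix
\section{Coordinates of the chain}\label{app:coords}

In Table~\ref{tab:chain}, the column ``link'' compares a point with the next one. It contains $f(a_k,b_k)$ in the row of $a_k$, $g(b_k,c_k)$ in the row of $b_k$, and $g(c_k,a_{k+1})$ in the row of $c_k$. For example, its first three entries are
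\begin{align*}
f(a_0,b_0)&=5157^2+7248^2,\\
g(b_0,c_0)&=5157^2+5157\cdot5114+5114^2+72^2,\\
g(c_0,a_1)&=5114^2-5114\cdot115+115^2+7319^2.
\end{align*}

\begin{table}[!ht]
\centering
\small
\caption{The chain. Every link exceeds $t^2=79\,121\,025$, and every entry of the two neighboring columns is at most $D^2=100\,000\,000$.}
\label{tab:chain}
\medskip
\begin{tabular}{c|rr|r|r|r}
\hline
$p$ & $x$ & $z$ & $3x^2+4z^2$ & link & $f(p,a_5)$\\
\hline
$a_0$ & $0$ & $-5000$ & $100\,000\,000$ & $79\,128\,153$ & \\
$b_0$ & $5157$ & $2248$ & $99\,997\,963$ & $79\,125\,727$ & $96\,778\,834$\\
$c_0$ & $5114$ & $2320$ & $99\,988\,588$ & $79\,145\,872$ & $97\,202\,885$\\
\hline
$a_1$ & $-115$ & $-4999$ & $99\,999\,679$ & $79\,149\,682$ & \\
$b_1$ & $5234$ & $2110$ & $99\,992\,668$ & $79\,141\,012$ & $95\,929\,805$\\
$c_1$ & $5030$ & $2454$ & $99\,991\,164$ & $79\,134\,325$ & $97\,975\,741$\\
\hline
$a_2$ & $-340$ & $-4991$ & $99\,987\,124$ & $79\,152\,985$ & \\
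$b_2$ & $5372$ & $1830$ & $99\,970\,752$ & $79\,136\,788$ & $94\,100\,953$\\
$c_2$ & $4844$ & $2720$ & $99\,986\,608$ & $79\,156\,256$ & $99\,404\,225$\\
\hline
$a_3$ & $-770$ & $-4950$ & $99\,788\,700$ & $79\,135\,400$ & \\
$b_3$ & $5580$ & $1280$ & $99\,962\,800$ & $79\,264\,000$ & $90\,148\,609$\\
$c_3$ & $4470$ & $3070$ & $97\,642\,300$ & $79\,158\,400$ & $99\,982\,669$\\
\hline
$a_4$ & $-1250$ & $-4880$ & $99\,945\,100$ & $79\,161\,800$ & \\
$b_4$ & $5720$ & $650$ & $99\,845\,200$ & $79\,178\,584$ & $84\,995\,489$\\
$c_4$ & $3990$ & $3428$ & $94\,765\,036$ & $79\,163\,125$ & $99\,990\,925$\\
\hline
$a_5$ & $-1740$ & $-4767$ & $99\,979\,956$ & $79\,124\,389$ & \\
$b_5$ & $5770$ & $0$ & $99\,878\,700$ & & $79\,124\,389$\\
\hline
\end{tabular}
\end{table}

\clearpage
\end{document}
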